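\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\Pic{\operatorname{Pic}}
\def\Lv{\Lambda_{\mathrm{van}}}
\def\oF{{\overline F}}

\title[Density of the geometric exceptional set]{Density of the geometric exceptional set for arbitrary smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

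\begin{document}

\begin{abstract}
We determine which smooth non-product Fano threefolds of geometric Picard rank at least two have a potentially Zariski dense geometric exceptional set in Manin's conjecture. No generality assumption is made. Including products, density occurs in exactly $30$ of the $88$ deformation families of Picard rank at least two. In Picard rank one we decide the question except in genus ten and for double covers of quartic del Pezzo threefolds, assuming the Bombieri--Lang conjecture in the two hyperelliptic cases.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth Fano variety over a number field $F$. The asymptotic formula of Manin's conjecture \cite{FMT} can hold only after an exceptional set is removed from $X(F)$. Batyrev and Tschinkel \cite{BT} showed that this set may have to be Zariski dense, and Peyre \cite{Pey} proposed to allow thin sets. Lehmann, Sengupta, and Tanimoto \cite{LST} constructed a thin candidate, the geometric exceptional set $Z(X)$. We call it \emph{potentially dense} if $Z(X_K)$ is Zariski dense for some finite extension $K/F$.

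For non-product threefolds, Gao \cite{Gao} showed that density comes from anticanonical conics or from del Pezzo fibrations. To such a fibration he attached its \emph{parameter covers}. These are the connected covers of the base, of degree at least two, which mark a conic class or a set of disjoint $(-1)$-curves in the fibers. He proved \cite[Theorem~3]{Gao} that the \emph{general} member of a deformation family has a parameter cover of genus at most one exactly for the $22$ families
\[
\begin{aligned}
\cI=\{&\text{2-14, 2-25, 2-29, 3-2, 3-4, 3-5, 3-6, 3-7, 3-8, 3-10, 3-11,}\\
&\text{3-12, 3-15, 3-18, 3-21, 4-1, 4-2, 4-3, 4-4, 4-5, 4-13, 5-1}\},
\end{aligned}
\]
and that $Z(X)$ is potentially dense for a dense set of members of each. He also found special members of No.~2-7 with this property, so the general member does not determine the answer.

Our first result treats every member of every non-product family of Picard rank at least two. Put
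\[
\cJ=\{\text{2-3, 2-4, 2-5, 2-7, 2-10, 3-3}\}.
\]

\begin{mainthm}[Higher Picard rank]\label{main1}
Let $X$ be a smooth Fano threefold over a number field $F$. Assume that $X_\oF$ has Picard rank at least two and is not a product. Then $Z(X)$ is potentially dense if and only if one of the following holds:
\begin{enumerate}
\item the family of $X_\oF$ belongs to $\cI$;
\item the family belongs to $\cJ$, and some del Pezzo fibration on $X_\oF$ has a parameter cover of genus at most one;
\item the family is No.~2-21, and $\rho_F(X)=1$.
\end{enumerate}
Each family in $\cJ$ has members over number fields satisfying {\rm(2)}, although its general member does not.
\end{mainthm}

The main difficulty is that the monodromy group of a special member can be small. For Nos.~2-1, 2-2, 2-18, and 3-1 we exclude covers of low genus without computing this group. Instead, we use periods of the fibers to construct a nonzero holomorphic one-form with a zero on each cover.

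In Picard rank one, write $V_d$ for a smooth threefold of index two and degree $d$. A \emph{double $V_d$} is a double cover of $V_d$ branched along a smooth anticanonical surface. Thus a double $V_4$ is a special threefold of genus five, and a double $V_5$ is a special Gushel--Mukai threefold. Sextic double solids and double quadrics of genus three are called \emph{hyperelliptic}.

\begin{mainthm}[Picard rank one]\label{main2}
Let $X$ be a smooth Fano threefold of geometric Picard rank one over a number field $F$.
\begin{enumerate}
\item If $X_\oF$ is $V_4$, $V_5$, a double $V_5$, or of index one and genus $12$, then $Z(X)$ is potentially dense. The same holds for some double $V_4$'s.
\item Suppose that $X_\oF$ is of none of these five types, is not of index one and genus $10$, and is not hyperelliptic. Then $Z(X)$ is not potentially dense.
\item If $X_\oF$ is hyperelliptic, then the Bombieri--Lang conjecture for surfaces implies that $Z(X)$ is not potentially dense.
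\end{enumerate}
\end{mainthm}

The cases $V_3,V_4,V_5$ and the genera $7,8,9$ were known; see \cite[\S4.2]{BL} and \cite[\S8]{Gao}. For $V_1$, $V_2$, and the genera $3,4,5,6$, non-density was known for general members \cite[Corollary~5]{Gao}. For $V_2$ it was known whenever the branch quartic contains no line, by a finiteness theorem of Corvaja and Zucconi \cite{CZ}. In genus $12$, density was known for the Mukai--Umemura threefold, and for a double $V_5$ it was only conditional \cite[Example~8.6, Remark~8.8]{Gao}.

The conjecture in (3) says that rational points on a surface of general type over a number field are not Zariski dense. A proof has been announced in \cite{OAI}; see \cite[Theorem~2.1]{Des} for the statement. We have not checked that proof, and we keep the conjecture as a hypothesis. It is used only for hyperelliptic threefolds.

\begin{maincor}[Deformation families]\label{main3}
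Exactly $30$ of the $88$ families of Picard rank at least two contain a threefold over a number field with Zariski dense $Z(X)$. They are the families in $\cI\cup\cJ$ and Nos.~2-21 and 10-1. Of the $17$ families of Picard rank one, five contain such a threefold and nine do not. Two more do not if the Bombieri--Lang conjecture holds for surfaces.
\end{maincor}

We do not decide the one remaining family, that of genus $10$, nor an arbitrary double $V_4$; see Remark~\ref{rema-open}.

Section~\ref{sec-gen} recalls the reduction to fibers and conics. Sections~\ref{sec-dp}--\ref{sec-examples} deal with del Pezzo fibrations, and Sections~\ref{sec-nondense} and~\ref{sec-dense} with conics. Section~\ref{sec-proof} treats products and proves the main results.

\section{Generalities}\label{sec-gen}

We use the definitions of \cite[\S1]{Gao}, and the Mori--Mukai numbering and models as in \cite{IP}. Throughout, $X$ is a smooth Fano threefold and $L=-K_X$. Geometric arguments take place over $\oF$ or over $\bC\supset\oF$, and ``dense'' means Zariski dense.

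A \emph{conic} on $X$ is a geometrically integral, geometrically rational curve of $L$-degree two. A smooth fiber $S$ of a del Pezzo fibration over an $F$-point is \emph{breaking} if $\rho_F(S)\geq\rho_F(X)$.

\begin{prop}[{\cite[Proposition~5.2, Remark~5.3]{Gao}}]\label{reduction}
Suppose that $X_\oF$ is not a product. Outside a proper closed subset, $Z(X)$ consists of the following points:
\begin{enumerate}
\item if $\rho_F(X)=1$, the images of the $F$-points of the normalizations of conics over $F$;
\item if $\rho_F(X)>1$, the $F$-points of the breaking fibers of the finitely many del Pezzo fibrations on $X$.
\end{enumerate}
\end{prop}

The statement in \cite{Gao} also includes families of conics and breaking base changes, but these add nothing outside a proper closed subset. By the Lang--Nishimura lemma, an $F$-point of such a family maps into a conic over $F$ or into an anticanonical line. An $F$-point of a breaking base change maps into a singular fiber or a breaking fiber, since Picard ranks do not drop under specialization.

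The conics which cover $X$ form finitely many \emph{dominant families}, each parametrized by a surface. A general member is free. Its normalization is therefore immersed with trivial normal bundle, it avoids any given curve, and it is transverse to any given reduced surface \cite[II.3]{Kol}. In case (1), $Z(X)$ is dense exactly when the total space of some dominant family has dense $F$-points.

\section{A density criterion for del Pezzo fibrations}\label{sec-dp}

Let $\pi:X\to\bP^1$ be a del Pezzo fibration over $\bC$, with a smooth fiber $S$. Put $\Lambda=\Pic(S)_\bQ$, and let $G$ be the finite monodromy group. The subspace $\Lambda^G$ is the image of $\Pic(X)_\bQ$. It contains an ample class, so its orthogonal complement $\Lv$ satisfies
\[
\Lambda=\Lambda^G\oplus\Lv,\qquad \Lv^G=0.
\]
For $0\neq v\in\Lv$, let $D_v\to\bP^1$ be the smooth connected cover defined by the stabilizer of $v$. There are finitely many such covers. Put
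\[
\gamma(\pi)=\min_{v\neq0} g(D_v),
\]
with $\gamma(\pi)=\infty$ if $\Lv=0$.

This is also the least genus of a parameter cover, by the argument of \cite[Theorem~5.7]{Gao}. Indeed, a set of disjoint $(-1)$-curves is determined by the sum of its classes, so every parameter cover is some $D_v$. Conversely, if $H$ is the stabilizer of $v$, then $\Lambda^H\neq\Lambda^G$. The space $\Lambda^H$ is spanned by the extremal rays of the $H$-invariant Mori cone. These are generated by conic classes and by sums of disjoint $(-1)$-curves. One of them is not $G$-invariant, so $D_v$ dominates a parameter cover.

We use the following part of Gao's classification. Put
\[
\cN=\{\text{2-1, 2-2, 2-18, 3-1}\}.
\]

\begin{prop}[{\cite[Proposition~6.2, Table~1, Theorem~6.4]{Gao}}]\label{general}
Let $X$ be general in its deformation family.
\begin{enumerate}
\item If $\Lv\neq0$ for a fibration $\pi$ on $X$, then the family belongs to $\cI\cup\cJ\cup\cN$ and $\rho(X)=\dim\Lambda^G+1$. The fibers have degree at least two unless the family is No.~2-1.
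\item Some fibration has $\gamma(\pi)\leq1$ if and only if the family belongs to $\cI$.
\end{enumerate}
\end{prop}

\begin{lemm}[Specialization]\label{specialization}
Proposition~\ref{general}{\rm(1)} holds for every smooth $X$. Every member of a family in $\cI$ has a fibration with $\gamma(\pi)\leq1$.
\end{lemm}

\begin{proof}
Choose a smooth family $\mathcal X\to T$ of Fano threefolds over a smooth curve, with $\mathcal X_0=X$ and with general fiber general in moduli. After an \'etale base change, the Picard groups of the fibers are identified. Their nef cones then agree by \cite{Wis}. The fiber classes of del Pezzo fibrations are the nef classes $\Phi$ with $\Phi^2\equiv0$ and $\chi(\Phi)=2$, and they have no higher cohomology. After shrinking $T$, each therefore defines a morphism $\Pi:\mathcal X\to\bP^1\times T$ which restricts to a del Pezzo fibration on every $\mathcal X_s$. The spaces $\Lv$ form a local system over the open set above which $\Pi$ is smooth. This set meets $\bP^1\times\{0\}$, which proves the first assertion.

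Suppose that $g(D_v)\leq1$ on a general $\mathcal X_s$. Normalize $\bP^1\times T$ in the finite \'etale cover given by the orbit of $v$. The components of a general fiber of the resulting surface over $T$ are permuted transitively by monodromy, so they have genus at most one. Hence every component of the fiber over $0$ has geometric genus at most one. Such a component is birational to a cover $D_{v'}$ for $X$, with $v'\neq0$.
\end{proof}

\begin{prop}\label{criterion}
Let $\pi:X\to\bP^1$ be defined over a number field $F$.
\begin{enumerate}
\item If $\gamma(\pi)\geq2$, then $\pi$ has finitely many breaking fibers. If $\Lv=0$, it has none.
\item If $\gamma(\pi)\leq1$ and the fibers have degree at least two, then $Z(X_K)$ is dense for every number field $K$ containing a fixed finite extension of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $K/F$ over which $\Pic(X_\oF)$, the Galois cover of $\bP^1$ with group $G$, and the trivialization of $\Lambda$ on that cover are defined. For a smooth fiber over $t\in\bP^1(K)$, the absolute Galois group of $K$ then acts on $\Lambda$ through a decomposition group at $t$. It fixes a $G$-conjugate of $v$ exactly when $t$ lifts to $D_v(K)$.

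The restriction $\Pic(X_\oF)_\bQ\to\Lambda^G$ to a fiber over $F$ is surjective and Galois equivariant, and it kills the fiber class. So the Galois invariants of $\Lambda^G$ have dimension less than $\rho_F(X)$. A breaking fiber thus has a nonzero invariant class $v\in\Lv$, and its parameter lifts to $D_v(K)$. Faltings' theorem gives (1).

For (2), choose $v$ with $g(D_v)\leq1$, and enlarge $K$ so that $D_v(K)$ is infinite. The smooth fibers below these points have Picard rank at least $\dim\Lambda^G+1=\rho_K(X)$ over $K$, by Lemma~\ref{specialization}. Hence they are breaking. The generic fiber has dense $\oF(t)$-points \cite[IV.6]{Kol}. A del Pezzo surface of degree at least two with a sufficiently general rational point is unirational; see \cite[Theorem~29.4]{Man} and \cite{STV}. Enlarge $K$ so that this parametrization is defined over $K(t)$. Then all but finitely many fibers over $K$-points have dense $K$-points. All these properties persist over larger fields.
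\end{proof}

\section{Families without parameter covers of low genus}\label{sec-periods}

The purpose of this section is to prove the following result.

\begin{prop}\label{no-cover}
If the family of $X$ belongs to $\cN$, then $\gamma(\pi)\geq2$ for every del Pezzo fibration $\pi$ on $X$.
\end{prop}

\subsection{Forms on the fibers}

Choose a coordinate $t$ on $\bP^1$ such that the fiber at infinity is smooth. Over $\bA^1$, the fibers $S_t$ are double covers $w^2=f_t$ of a fixed surface $Q$, with $f_t\in H^0(Q,2M)$. The table also defines an ample class $A$.
\[
\begin{array}{lccc}
\toprule
\text{No.}&Q&M&A\\
\midrule
\text{2-1}&\bP(1,1,2)&\cO(3)&\cO(1)\\
\text{2-2}&\bP^2&\cO(2)&M\\
\text{2-18}&\bP^2&\cO(1)&M\\
\text{3-1}&\bP^1\times\bP^1&\cO(1,1)&M\\
\bottomrule
\end{array}
\]
In the last three rows, $f_t$ is quadratic in $t$. In the first, $X$ is the blow-up of
\[
\{w^2=f(x_0,x_1,x_2,y)\}\subset\bP(1,1,1,2,3)
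\]
along the smooth curve $x_1=x_2=0$, and $f_t=f(x_0,x_1,tx_1,y)$. Write $\Gamma_t=\{f_t=0\}$. In the first row, $\Gamma_t$ avoids the vertex of $Q$ and is smooth along $x_1=0$.

In every row, $\Lv$ is the anti-invariant part of $H_2(S_t,\bQ)$ for $w\mapsto-w$. This involution acts trivially on the curve $\{w=0\}$. By the Gysin sequence, removing this curve does not change anti-invariant homology. The same holds for invariant open subsets of $S_t$. We can therefore integrate a holomorphic two-form on the complement of $\{w=0\}$ over anti-invariant classes.

For $s\in H^0(Q,K_Q+2M+A)$, define such a form by
\[
\eta_s=x_1^2s/w^3\quad\text{in the first row},\qquad
\eta_s=s/w^3\quad\text{otherwise}.
\]
For a locally constant class $\delta\in\Lv\otimes\bC$, we have
\begin{equation}\label{infinity}
\int_\delta\eta_s=O(|t|^{-3})\qquad(t\to\infty).
\end{equation}
In the last three rows this holds because $w/t$ is the covering coordinate near infinity. In the first row, substitute $x_1=x_2/t$. Then $x_1^2$ contributes $t^{-2}$, the Euler two-form of $Q$ contributes $t^{-1}$, and the remaining factor of $s$ is a polynomial in $1/t$.

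\subsection{Periods near a singular fiber}

Suppose that $S_0$ is singular. Since $X$ is smooth, $\partial_tf_t$ does not vanish at the singular points of $\Gamma_0$. It is a section of the ample class $2M$, so it has a zero on every curve. Thus $\Gamma_0$ is reduced, and $S_0$ is a normal Gorenstein del Pezzo surface. By \cite{HW}, either $S_0$ has Du Val singularities or it is a cone over an elliptic curve.

Each singularity of $\Gamma_0$ is accordingly simple, or of type $X_9$ or $J_{10}$. By the implicit function theorem, $X$ has local equation
\begin{equation}\label{local}
z^2+\varphi(x,y)=t.
\end{equation}
Here $x,y$ are analytic coordinates on $Q$, and $z$ is $w$ times a unit which is a function of $x,y,t$. We may take $\varphi$ weighted homogeneous of degree one, for positive weights $a,b$ with $a+b\geq\frac12$.

For small $t\neq0$, the space $H_2(S_t,\bQ)$ is generated by cycles in the Milnor fibers and cycles in their complement. This follows from Mayer--Vietoris. Indeed, a Du Val link has no rational $H_1$, and for the cone the rational $H_1$ of the link injects into that of the complement.

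\begin{lemm}\label{periods}
Let $\delta\in\Lv\otimes\bC$.
\begin{enumerate}
\item For some $\varepsilon>0$ and every $s$, we have $\int_\delta\eta_s=O(|t|^{\varepsilon-1})$ as $t\to0$.
\item Suppose that $\delta\neq0$ is an eigenvector of the local monodromy, with eigenvalue $e^{2\pi i\theta}$ and $0<\theta\leq\frac12$. Then $\int_\delta\eta_s$ is not identically zero for some $s$.
\end{enumerate}
\end{lemm}

\begin{proof}
Anti-invariant cycles outside the Milnor fibers have bounded periods. In the coordinates \eqref{local}, write $\eta_s=h(x,y,t)\,dx\,dy/z^3$ with $h$ holomorphic. For a monomial $m=x^iy^j$, put
\[
\alpha(m)=(i+1)a+(j+1)b-\tfrac12\geq0.
\]
Let $\delta'$ be an anti-invariant class in the Milnor fiber. Homogeneity gives the first of the following formulas, and differentiation in $t$ gives the second:
\begin{equation}\label{monomial}
\int_{\delta'}\frac{m\,dx\,dy}{z}=c_m(\delta')\,t^{\alpha(m)},\qquad
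\int_{\delta'}\frac{m\,dx\,dy}{z^3}=-2\alpha(m)c_m(\delta')\,t^{\alpha(m)-1}.
\end{equation}
We integrate the Taylor series of $h$ term by term over the cycles obtained by weighted scaling. The term with $\alpha(m)=0$ vanishes, so (1) follows.

For (2), the monodromy is semisimple on the Milnor fibers and trivial on their complement. Hence $\delta=\sum_p\delta_p$, where $\delta_p$ is an anti-invariant class in the $e^{2\pi i\theta}$-eigenspace of the Milnor fiber at $p$. If $c_m(\delta_p)\neq0$, then \eqref{monomial} gives $\alpha(m)\equiv\theta\pmod1$.

Fix $p$ with $\delta_p\neq0$. As $m$ runs over a monomial basis of the Milnor algebra, the forms $m\,dx\,dy/z$ give a basis of the second cohomology of the Milnor fiber \cite{Ste}. These monomials have weighted degree at most $2-2(a+b)$, so $\alpha(m)\leq1$. There is thus a monomial $m_0$ with $\alpha(m_0)=\theta$ and $c_{m_0}(\delta_p)\neq0$.

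Let $\nu:\widetilde\Gamma\to\Gamma_0$ be the normalization, and let $\mathfrak c\subset\cO_Q$ be the inverse image of its conductor. Locally, $\mathfrak c$ consists of the functions $k$ for which $k\,dx\,dy/d\varphi$ is regular on $\widetilde\Gamma$. It is a weighted homogeneous ideal. A nonzero regular homogeneous one-form on a branch has positive weight, and $m\,dx\,dy/d\varphi$ has weight $\alpha(m)-\frac12$. Multiples of $\varphi$ also involve only monomials with $\alpha(m)>\frac12$. So all elements of $\mathfrak c$ involve only such monomials.

Since $A$ is ample, $H^1(\widetilde\Gamma,\omega_{\widetilde\Gamma}\otimes\nu^*A)=0$. Also $H^1(Q,K_Q+A)=0$. Both arrows in
\[
H^0(Q,K_Q+2M+A)\longrightarrow H^0(\Gamma_0,\omega_{\Gamma_0}\otimes A)
\longrightarrow H^0(Q,\cO_Q/\mathfrak c)
\]
are therefore surjective. Choose $s$ such that $h(x,y,0)\equiv m_0$ modulo $\mathfrak c$ at $p$, and $h(x,y,0)\in\mathfrak c$ at the other singular points. Then
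\[
\int_\delta\eta_s=-2\theta\,c_{m_0}(\delta_p)\,t^{\theta-1}+O(|t|^\theta),
\]
which is not zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{no-cover}]
Suppose that $g(D_v)\leq1$ for some $0\neq v\in\Lv$. For each $s$, the expression $\bigl(\int_v\eta_s\bigr)dt$ is a single-valued holomorphic one-form on $D_v$ away from finitely many points. It extends over the singular values of $\pi$ by Lemma~\ref{periods}(1). By \eqref{infinity}, it extends with a zero over $t=\infty$. On a curve of genus at most one, such a form vanishes identically.

All $\eta_s$ thus have zero periods on the subspace $U\subset\Lv$ spanned by the orbit $Gv$. The local monodromies generate $G$ and $U^G=0$, so one of them acts nontrivially on $U$. It has finite order, and its eigenvalues on $U\otimes\bC$ are stable under complex conjugation. One of them is therefore $e^{2\pi i\theta}$ with $0<\theta\leq\frac12$. This contradicts Lemma~\ref{periods}(2).
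\end{proof}

\section{Special members with dense geometric exceptional sets}\label{sec-examples}

\begin{prop}\label{examples}
Each family in $\cJ$ has a member over $\overline\bQ$ with a fibration satisfying $\gamma(\pi)\leq1$.
\end{prop}

\begin{proof}
It suffices to find a class outside $\Lambda^G$ which becomes defined after base change to a curve of genus at most one. In Picard rank two, $\Lambda^G$ is spanned by the canonical class. For No.~2-7, such a class is constructed in \cite[Corollary~7.13]{Gao}.

\smallskip\noindent\textbf{(No.~2-3).}
Let $f,g$ be squarefree binary quartics. Blow up $w^2=f(x_0,x_1)+g(x_2,x_3)$ along $x_2=x_3=0$. The fibers are $w^2=f(x_0,x_1)+g(1,t)z^4$. If $\ell$ is a linear factor of $f$, then $\{\ell=0,\ w=uz^2\}$ is a $(-1)$-curve defined over the genus-one curve $u^2=g(1,t)$.

\smallskip\noindent\textbf{(No.~2-5).}
Blow up the Fermat cubic threefold along $x_3=x_4=0$. The fibers are
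\[
x_0^3+x_1^3+x_2^3+(1+t^3)z^3=0.
\]
The generic fiber becomes constant over the genus-one curve $u^3=1+t^3$.

\smallskip\noindent\textbf{(No.~2-10).}
For distinct $\lambda_0,\dots,\lambda_5$, blow up $\sum x_i^2=\sum\lambda_ix_i^2=0$ along $x_4=x_5=0$. The fiber $x_5=tx_4$ lies on the quadric $\sum(\lambda_i-\lambda_0)x_i^2=0$, which has rank four on this hyperplane. Its rulings give conic classes defined over the rational curve $u^2=(\lambda_4-\lambda_0)+(\lambda_5-\lambda_0)t^2$.

\smallskip\noindent\textbf{(No.~3-3).}
Let $X\subset\bP^1\times\bP^1\times\bP^2$ be given by $\sum s_it_jQ_{ij}=0$, with general $Q_{ij}\in\langle x^2,xy,y^2,z^2\rangle$. It is smooth by Bertini's theorem. The fiber over $t$ resolves a pencil of plane conics. Eliminating $z^2$ gives a member of this pencil which is a quadratic form in $x,y$, with coefficients quadratic in $t$. Its discriminant has degree at most four in $t$, so its two lines are defined over a curve of genus at most one. Their classes have the form $h-e_i-e_j$. They do not lie in $\Lambda^G=\langle h,e_1+\dots+e_4\rangle$.

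\smallskip\noindent\textbf{(No.~2-4).}
We use the classical determinantal equations of the secant variety $Y$ of an elliptic normal sextic $E\subset\bP^5$; compare \cite{BH}. The threefold $Y$ has degree nine and is smooth outside $E$ \cite[Proposition~5.1]{GP}. For $A\in\Pic^3(E)$, the multiplication map
\[
H^0(A)\otimes H^0(\cO_E(1)\otimes A^{-1})\longrightarrow H^0(\cO_E(1))
\]
is a $3\times3$ matrix $\Psi_A$ of linear forms. It has rank one along $E$, so $\det\Psi_A$ vanishes on $Y$. It is invertible at a general point of a general trisecant plane. It is singular on the plane spanned by any divisor in $|A|$. These planes fill $\bP^5$ as $A$ varies, so the cubics $\det\Psi_A$ are not all proportional.

No quadric contains $Y$, since its bilinear form would vanish on all pairs of points of $E$. By degree, $Y$ is thus the complete intersection of two of these cubics. Hence $A\mapsto\det\Psi_A$ is a nonconstant map from $\Pic^3(E)$ to the pencil which they span.

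A general $\bP^3\subset\bP^5$ avoids $E$ and meets $Y$ in a smooth curve. The blow-up of $\bP^3$ along this curve is of type No.~2-4. After base change to $\Pic^3(E)$, the cokernel of $\Psi_A$ is a line bundle on the generic fiber. It is the class of a twisted cubic \cite[\S6]{Bea}, and so is not proportional to the canonical class.
\end{proof}

\begin{exam}\label{fermat}
Let $X$ be the above member of No.~2-5. Let $K\supset\bQ(\sqrt{-3})$ be a number field over which $u^3=1+t^3$ has infinitely many points. As in \cite{BT}, infinitely many fibers are Fermat cubic surfaces, of Picard rank seven over $K$. The lower bound predicted by Manin holds on every nonempty open subset of such a surface \cite[Theorem~1.6]{FLS}. Thus, for every nonempty open $U\subset X$ and every anticanonical height $H$,
\[
N(U(K),H,B)\gg_{U,H}B(\log B)^6.
\]
The order predicted for $X$ is $B\log B$.
\end{exam}

\section{Non-density results for anticanonical conics}\label{sec-nondense}

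For general threefolds, Gao applies Faltings' theorem using the known irregularity of the surface of conics; see also \cite[\S7]{LT21}. We replace the irregularity by the differential of the Abel--Jacobi map at a general conic. The formula for this differential goes back to Griffiths, and we use the normal bundle method of Welters \cite[\S2]{Wel}.

\subsection{An infinitesimal obstruction}

\begin{lemm}\label{AJ}
Let $\Sigma$ be the base of a dominant family of conics whose general member $C$ is smooth, and assume that $\Sigma(F)$ is dense. Embed $X_\bC$ in a smooth variety $W$, and put $\cM=N_{X/W}\otimes\omega_X$. Suppose that $H^0(X,\cM)\to H^0(C,\cM|_C)$ is surjective. Then there is a subspace $T\subset H^0(X,\cM)^\vee$ which annihilates $H^0(X,I_C\otimes\cM)$ for all general $C$ and has the following properties:
\begin{enumerate}
\item if $T_W|_C$ is ample, then $\dim T=2$;
\item if $0\to N_{C/X}\to N_{C/W}\to N_{X/W}|_C\to0$ does not split, then $T\neq0$.
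\end{enumerate}
\end{lemm}

\begin{proof}
By \cite{Fal}, a subvariety of an abelian variety with dense $F$-points is a translate of an abelian subvariety. So the Albanese map of a smooth projective model of $\Sigma$ is surjective. The Abel--Jacobi map $\Sigma\dashrightarrow J(X)$ factors through it. The image of its differential at a general point is therefore a fixed subspace $T_0\subset H^1(X,\Omega_X^2)^\vee$.

Identify $\Omega_X^2$ with $T_X\otimes\omega_X$. The transpose of the differential at $[C]$ is the right vertical map in the commutative diagram
\[
\begin{array}{ccl}
H^0(X,\cM)&\longrightarrow&H^1(X,T_X\otimes\omega_X)\\
\downarrow&&\qquad\quad\downarrow\\
H^0(C,\cM|_C)&\stackrel{\partial}{\longrightarrow}&H^1(C,N_{C/X}\otimes\omega_X)\cong H^0(C,N_{C/X})^\vee.
\end{array}
\]
The horizontal maps are the connecting maps of the normal bundle sequences. Let $T$ be the image of $T_0$ under the transpose of the top map. It annihilates $H^0(X,I_C\otimes\cM)$, and $\dim T=\operatorname{rank}\partial$.

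We have $N_{C/X}\cong\cO_{\bP^1}^{\oplus2}$ and $\omega_X|_C\cong\cO_{\bP^1}(-2)$. In case (1), $N_{C/W}$ is ample. Hence $H^1(C,N_{C/W}\otimes\omega_X)=0$ and $\partial$ is surjective. In general, Serre duality identifies $\partial$ with the extension class of the sequence in (2).
\end{proof}

\subsection{Index two}

\begin{prop}\label{index-two}
If $X_\oF$ is $V_1$ or $V_2$, then $Z(X)$ is not dense.
\end{prop}

\begin{proof}
Suppose that the base of some dominant family has dense $F$-points. Take for $W$ the smooth locus of $\bP(1^3,2,3)$ or of $\bP(1^4,2)$, respectively. Then $\cM=\cO_X(4)$ or $\cO_X(2)$, and $T_W|_C$ is ample by the Euler sequence. A general $C$ avoids the base locus of $\cO_X(1)$ and maps isomorphically onto a line in $\bP^2$ or $\bP^3$. Lemma~\ref{AJ} applies and gives $\dim T=2$.

Let $C'$ be a second general member. On $V_2$, the two lines are skew, so quadrics restrict surjectively to $C\sqcup C'$. On $V_1$, the lines are distinct and $C\cap C'=\varnothing$. The ideal of each curve has generators $\ell$, $y-q$, $w-c$, where $y,w$ are the coordinates of weights $2,3$ and $\ell,q,c$ are forms in the others. The quotient by the sum of the two ideals is $\bC[x]/(\alpha x^2,\beta x^3)$, with $(\alpha,\beta)\neq(0,0)$. It vanishes in degree four. In both cases,
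\[
H^0(X,I_C\otimes\cM)+H^0(X,I_{C'}\otimes\cM)=H^0(X,\cM).
\]
Thus $T=0$, a contradiction.
\end{proof}

\subsection{Index one}

Let $X_\oF$ be of Picard rank one, index one, and genus $g\leq6$, or of type No.~2-6. Write $\phi:X\to\bP^n$ for the anticanonical morphism, which is finite. A conic either maps isomorphically onto a plane conic or, in the hyperelliptic cases, is the inverse image of a line.

\begin{prop}\label{index-one}
Let $\Sigma$ be the base of a dominant family whose general member $C$ maps isomorphically onto a plane conic. For No.~2-6, assume that $C$ has bidegree $(1,1)$. If $\Sigma(F)$ is dense, then $X_\oF$ is a double $V_4$ or a double $V_5$. In the first case, the conics are the inverse images of the lines of $V_4$, for some such double cover.
\end{prop}

\begin{proof}
We may assume that $X_\oF$ is not a double $V_5$. Choose $W$ as follows, deleting the singular point of a weighted projective space.
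\[
\begin{array}{lll}
\toprule
X&W&\cM\\
\midrule
g=2&\bP(1^4,3)&L^5\\
g=3,\text{ double quadric}&\bP(1^5,2)&L\oplus L^3\\
g=3,\text{ quartic}&\bP^4&L^3\\
g=4&\bP^5&L\oplus L^2\\
g=5&\bP^6&L\oplus L\oplus L\\
g=6&\operatorname{Gr}(2,5)\cap\bP^7&L\\
\text{No.~2-6, divisor}&\bP^2\times\bP^2&L\\
\text{No.~2-6, double cover}&\text{total space of $\cO(1,1)$ on the flag threefold}&L\\
\bottomrule
\end{array}
\]
Except possibly for $g=6$, the bundle $T_W|_C$ is ample. In the last row, this is because it has a filtration with quotients of degrees $2,1,1,2$. So Lemma~\ref{AJ} gives $\dim T=2$.

For $g=6$, the fourfold $W$ is a smooth intersection of quadrics \cite[Proposition~2.22]{DK}, and its planes form a family of dimension one \cite[\S3]{DIM}. Since $X$ contains no plane, the plane $\langle C\rangle$ of a general conic is not contained in $W$. A splitting in Lemma~\ref{AJ}(2) would give a subbundle
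\[
\cO_{\bP^1}(4)\subset N_{C/W}\subset N_{C/\bP^7}=\cO_{\bP^1}(4)\oplus\cO_{\bP^1}(2)^{\oplus5},
\]
necessarily equal to $N_{C/\langle C\rangle}$. Every quadric through $W$ would then vanish doubly along $C$ on $\langle C\rangle$, and hence contain $\langle C\rangle$. This is impossible, so $T\neq0$.

The planes of the conics $\phi(C)$ have no common line $\ell$, since otherwise every $C$ would meet $\phi^{-1}(\ell)$. If $n\geq4$, two general planes meet in at most a point. Indeed, planes which meet pairwise in lines have a common line or lie in a $\bP^3$.

For general $C,C'$, the conics $\phi(C)$ and $\phi(C')$ are disjoint. The quotient by the sum of their ideals is the coordinate ring of the intersection of their planes, modulo two quadrics with no common zero. It vanishes in degrees $k\geq3$, and also for $k=2$ if $n\geq4$. For these $k$, sections of $L^k$ restrict surjectively to $C\sqcup C'$. Hence $T$ annihilates $H^0(X,L^k)$ for every summand $L^k$ of $\cM$ with $k\geq2$.

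A nonzero functional on $H^0(X,L)$ annihilating every $H^0(X,I_C\otimes L)$ defines a point $p$ common to all the planes. There is at most one such point. Thus $\dim T$ is at most the number of summands $L$ in $\cM$. This leaves only $g=5,6$, and in these cases $p$ exists.

Now $X\subset\bP^{g+1}$ is an intersection of quadrics containing no plane, so $X\cap\langle C\rangle=C$. A general $C$ avoids $p$, whence $p\notin X$. A quadric through $X$ and $p$ contains every $\langle C\rangle$, and hence the cone over $X$ with vertex $p$. As $X$ spans $\bP^{g+1}$, this quadric is singular at $p$. In suitable coordinates, $X$ is therefore given by
\[
q_1(x)=\dots=q_r(x)=0,\qquad w^2=q(x).
\]
The involution $w\mapsto-w$ fixes a divisor and nothing else, so its quotient is smooth. By the ramification formula, the quotient is $V_{g-1}$ and the branch surface is anticanonical. Each $C$ projects from $p$ onto a line.
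\end{proof}

\begin{prop}\label{hyperelliptic}
Let $X$ be hyperelliptic, and let $\Sigma$ be the base of a dominant family of conics which are inverse images of lines. Then $\Sigma$ is of general type.
\end{prop}

\begin{proof}
The branch surface $\Delta$ is a smooth sextic in $\bP^3$ or a smooth complete intersection of type $(2,4)$ in $\bP^4$. In both cases it is of general type. Since $C=\phi^{-1}(\ell)$ is integral and rational, $\Delta|_\ell=2D+r+r'$, where $r\neq r'$ and $D$ is effective of degree two or one, respectively. A general $\ell$ avoids any given curve in $\Delta$. So each point of $D$ sweeps out $\Delta$ as $C$ varies. If $D$ is supported at one point, then $\Sigma$ dominates $\Delta$ and we are done.

Otherwise $\Delta$ is a sextic and $D=p+p'$ with $p\neq p'$. Near a general point of $\Sigma$, both $p$ and $p'$ define local analytic isomorphisms to $\Delta$. A quadratic form $q$ on $\bP^3$ gives a two-form $\omega_q$ on $\Delta$. The trace $p^*\omega_q+p'^*\omega_q$ is a regular two-form on a smooth projective model of $\Sigma$. In a local trivialization it equals $c\,q(p)+c'q(p')$, where $c,c'$ are nonzero and independent of $q$. The map defined by these forms sends $[C]$ to the symmetric tensor $c\,p^2+c'p'^2$ of rank two. This tensor determines $\ell$, so the map is generically injective.
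\end{proof}

In particular, the Bombieri--Lang conjecture gives a negative answer to \cite[Question~8.4]{Gao}, for every smooth sextic.

\section{Dense examples arising from anticanonical conics}\label{sec-dense}

\subsection{Conic bundles with few degenerate fibers}

We use the following form of a theorem of Koll\'ar and Mella \cite[Corollary~8]{KM}. Let $k$ have characteristic zero. If a family of conics over $\bP^1_k$ has at most seven degenerate geometric fibers and a $k$-point on a smooth fiber, then its total space is $k$-unirational.

\begin{prop}\label{genus12}
If $X_\oF$ has Picard rank one, index one, and genus $12$, then $Z(X)$ is potentially dense.
\end{prop}

\begin{proof}
It suffices to prove that the universal conic is unirational over $\oF$. By Mukai's theorem \cite{BKM}, $X_\oF$ parametrizes the three-dimensional subspaces of a seven-dimensional space $E$ which are isotropic for a net $N$ of skew forms of rank six. Its Hilbert scheme of conics is $\bP(N)$, and the conic $C_b$ consists of the subspaces containing $\ker b$; see \cite[Appendix~B]{KPS} and \cite{Fae}.

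Let $\ell$ be the generic line through a general point $b_0\in\bP(N)(\oF)$. It is defined over $k=\oF(s)$. On $\ell$, the kernels form a line bundle $\cO(-3)\subset E\otimes\cO$, generated by the Pfaffians. Put
\[
\cW=\ker\bigl(E\otimes\cO\to(N/b)^\vee\otimes\cO(3)\bigr)\big/\cO(-3),\qquad
\cP=\ker\bigl(\textstyle\bigwedge^2\cW\to N^\vee\otimes\cO\bigr).
\]
For general $b$, the curve $C_b$ is the section of $\operatorname{Gr}(2,\cW_b)$ by $\bP(\cP_b)$. Since it has dimension one, both displayed maps are generically surjective. Thus $\cW$ and $\cP$ have ranks four and three. The target of the first map has degree five, so
\[
\deg\cW\geq-2,\qquad \deg\cP\geq3\deg\cW.
\]
The Pl\"ucker form on $\cP$ takes values in $\det\cW$. Its discriminant has degree $3\deg\cW-2\deg\cP\leq6$. The fiber over $b_0$ is smooth and has a $k$-point. The family over $\ell$ is therefore $k$-unirational, as required.
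\end{proof}

\begin{prop}\label{two-21}
If $X_\oF$ is of type No.~2-21 and $\rho_F(X)=1$, then $Z(X)$ is potentially dense.
\end{prop}

\begin{proof}
The threefold $X_\oF$ is in two ways the blow-up of a quadric $Q_i$ along a rational normal quartic $\Gamma_i$. Its Hilbert scheme $\Sigma$ of conics is geometrically $\Gamma_1\times\Gamma_2$, and the fiber over $x\in\Gamma_i$ parametrizes the lines of $Q_i$ through $x$ \cite[Lemma~2.9 and its proof]{KP}. The corresponding conic is smooth unless the line is tangent or secant to $\Gamma_i$. These lines lie in the tangent hyperplane of $Q_i$ at $x$, which meets $\Gamma_i$ in at most two other points. So the reduced degeneracy curve has bidegree at most $(3,3)$.

The universal conic is geometrically integral. By Hilbert irreducibility, it has a point on a smooth fiber over a finite extension $K/F$ linearly disjoint from the splitting field of $\Pic(X_\oF)$. Then $\rho_K(X)=1$, and $\Sigma_K$ is a quadric surface in $\bP^3_K$. Take a general pencil of plane sections through the image of the chosen point. The family of conics over its generic member has at most six degenerate fibers, and it has a $K(s)$-point on a smooth fiber. Hence the universal conic is $K$-unirational.
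\end{proof}

\subsection{Double covers of del Pezzo threefolds}

For a double $V_5$ we pass to a cover with three genus-one fibrations. Propagating rational points along such fibrations by means of a uniform torsion bound is a standard device; compare \cite{BoT}.

\begin{prop}\label{doubleV5}
If $X_\oF$ is a double $V_5$, then $Z(X)$ is potentially dense.
\end{prop}

\begin{proof}
Put $G=\operatorname{PGL}_2$. By \cite{MU}, $V_5$ is the closure of the $G$-orbit of the binary sextic $x^5y+xy^5$, whose stabilizer is the octahedral group $O$. Let $T_1,T_2,T_3$ be the maximal tori containing the three cyclic subgroups of order four of $O$, with $T_1$ diagonal. Their Lie algebras span that of $G$. Their involutions generate the normal subgroup $H\subset O$ of order four, and the normalizer of $T_i$ is $T_iH$. Write $X$ as $w^2=q$, and consider
\[
Y=(G/H)\times_{V_5}X,\qquad p_i:Y\longrightarrow G/T_iH.
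\]
Thus $Y$ is an irreducible double cover of $G/H$. Denote its involution by $\iota$.

The curve $gT_1H/H\cong\mathbb G_m$ maps to a line of $V_5$ by $r\mapsto[ra+r^{-1}b]$, where $a=g\cdot x^5y$ and $b=g\cdot xy^5$. The corresponding fiber of $p_1$ is an open subset of
\[
(rw)^2=q(a)r^4+2q(a,b)r^2+q(b).
\]
The orbit of $[x^5y]$ is dense in the tangent surface of the rational normal sextic. That surface is singular, so it is not the branch surface. Hence $q(a)q(b)\neq0$ for general $g$. Moreover, the general line is transverse to the branch surface. So the general fiber of $p_1$ has genus one. The right action of $O/H$ gives the same for $p_2$ and $p_3$.

Enlarge $F$ so that these objects are defined over $F$. By Merel's theorem \cite{Mer}, one integer $m>0$ kills the rational torsion of all elliptic curves over fields of degree at most two over $F$. Choose a nonempty open $\Omega\subset Y$ such that, for each $i$:
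\begin{itemize}
\item $p_i|_\Omega$ is smooth, and its nonempty geometric fibers are open subsets of smooth connected curves of genus one;
\item for $z\in\Omega$, the class $m([z]-[\iota z])$ is nonzero on the complete fiber through $z$.
\end{itemize}
Since $(G/H)(F)$ is dense, $\Omega(K)\neq\varnothing$ for some $K$ with $[K:F]\leq2$. By the choice of $m$, each of the three fibers through any point of $\Omega(K)$ has infinitely many $K$-points.

Let $R$ be an irreducible component of the closure of $\Omega(K)$ in $\Omega$. The inverse image in $\Omega$ of the closure of $p_i(R)$ is irreducible, contains $R$, and has dense $K$-points. Hence it equals $R$. So $R$ is a union of fibers of each $p_i|_\Omega$. The three fiber directions are independent on $G/H$, whence $\dim R=3$.

Thus $Y(K)$ is dense. A general point of $Y(K)$ maps to a smooth point of a conic over $K$, namely the inverse image of the line attached to its $p_1$-fiber.
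\end{proof}

\begin{exam}\label{doubleV4}
For distinct $\lambda_0,\dots,\lambda_5\in F$, let
\[
X=\Bigl\{\sum x_i^2=\sum\lambda_ix_i^2=0,\quad w^2=\sum\lambda_i^2x_i^2\Bigr\}\subset\bP^6.
\]
This is a smooth double $V_4$, branched along the classical Kummer surface of singular lines of a quadratic line complex. We claim that $Z(X)$ is potentially dense.

The lines of $V_4$ are parametrized by a torsor under an abelian surface. Choose $K\ni\sqrt{-1}$ over which they are dense. The form $q_0=\sum x_i^2$ is hyperbolic over $K$. Put $\lambda=\operatorname{diag}(\lambda_i)$, and let $U\subset K^6$ define a line of $V_4$. Then $U$ is isotropic for $q_0$, and $\lambda U\subset U^\perp$. The form $\sum\lambda_i^2x_i^2$ on $U$ is thus pulled back along $\lambda:U\to U^\perp/U$. The target is a hyperbolic plane by Witt cancellation. Whether or not this map is injective, the form on $U$ is isotropic. So the conic over every $K$-line has a $K$-point, which proves the claim.
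\end{exam}

\begin{rema}[The remaining cases]\label{rema-open}
Let $X_\oF$ be a double $V_4$, or have Picard rank one, index one, and genus $10$. By Proposition~\ref{index-one} and \cite[Theorem~1.1.1]{KPS}, only families of conics parametrized by abelian surfaces can contribute a dense set. Thus $Z(X)$ is potentially dense exactly when rational points are potentially dense on one of these conic bundles. We have not been able to decide this beyond Example~\ref{doubleV4}.
\end{rema}

\section{Proofs of the main results}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
In cases (1) and (2), potential density follows from Lemma~\ref{specialization} and Proposition~\ref{criterion}(2). Case (3) is Proposition~\ref{two-21}.

Conversely, suppose that $Z(X_K)$ is dense. If $\rho_K(X)>1$, Propositions~\ref{reduction} and~\ref{criterion}(1) give a fibration with $\gamma(\pi)\leq1$. By Lemma~\ref{specialization} and Proposition~\ref{no-cover}, we are in case (1) or (2).

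If $\rho_K(X)=1$, then the family is No.~2-6 or No.~2-21 by \cite[Corollary~6]{Gao}. For No.~2-6, the Galois group exchanges the two generators of the nef cone, so every conic over $K$ has bidegree $(1,1)$. Proposition~\ref{index-one} excludes this family, and we are in case (3).

The last assertion follows from Propositions~\ref{examples} and~\ref{general}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Part (1) follows from \cite[Corollary~8.12]{Gao} for $V_4$ and $V_5$, and otherwise from Propositions~\ref{genus12} and~\ref{doubleV5} and Example~\ref{doubleV4}.

For (2) and (3), we work over an arbitrary finite extension of $F$. There are no conics in index at least three. The cubic $V_3$ and the genera $7,8,9$ are covered by \cite[Theorem~8.5, Corollary~8.12]{Gao}. Propositions~\ref{index-two} and~\ref{index-one} give the remaining cases of (2). Part (3) follows from Propositions~\ref{index-one} and~\ref{hyperelliptic}.
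\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
Theorem~\ref{main1} gives $22+6+1$ non-product families. Here we use that No.~2-21 has forms of Picard rank one \cite[Theorem~1.1]{KP}. One is obtained over a number field by twisting a member with an automorphism of finite order which exchanges its two contractions.

Suppose that $X_\oF=\bP^1\times\overline S$. If $\rho_F(X)=1$, then $Z(X)$ is not dense by \cite[Corollary~6]{Gao}. Otherwise we apply the reduction in the proof of \cite[Proposition~5.2]{Gao}, using the list of adjoint rigid surfaces in \cite[Proposition~4.4]{Gao}. Outside a proper closed subset, $Z(X)$ comes from surfaces $\{t\}\times\overline S$ and $\bP^1\times R$, where $R$ is a rational curve of anticanonical degree two.

Surfaces of the first kind are fibers of a fibration with $\Lv=0$, so they are not breaking. For $(\bP^1)^3$, the same applies to the second kind. In the other cases the product decomposition descends, say $X=C\times S$. A surface of the second kind has $b$-invariant two, so it contributes only if $\rho_F(S)=1$. Its contribution then projects into $Z(S)$. This set is not dense when $S$ has degree at least two \cite[Theorem~9.1]{LT19}.

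In degree one, \cite{Gao23} gives a surface $S$ with $\rho_F(S)=1$ and dense $Z(S)$. Taking products of its breaking maps with $\bP^1$ shows that $Z(\bP^1\times S)$ is dense. Thus No.~10-1 is the only product family which occurs.

In Picard rank one, Theorem~\ref{main2} gives dense examples for $V_4$, $V_5$, and the genera $5,6,12$. It excludes $\bP^3$, the quadric, $V_1,V_2,V_3$, and the genera $4,7,8,9$. Under the Bombieri--Lang conjecture it also excludes the genera $2$ and $3$.
\end{proof}

\end{document}
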